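\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ideal}{\mathfrak{a}}
\newcommand{\lowP}{\underline{P}}
\newcommand{\upP}{\overline{P}}
\newcommand{\ctr}[1]{\mathsf{#1}}
\newcommand{\st}[1]{\textsc{#1}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{On the Polynomial Growth Types of Multidimensional Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The lower and upper polynomial growth types of a shift space are the lower and upper limits of $\log N(n)/\log n$, where $N(n)$ counts its cubic patterns of side $n$.
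  We solve Meyerovitch's problem of determining their possible values for $\Z^d$-shifts of finite type, $d \geq 2$.
  Either both types are $0$, or both are $1$, or they form an arbitrary pair $2 \leq \alpha \leq \beta \leq \infty$ with $\alpha \in \Sigma_2 \cup \{\infty\}$ and $\beta \in \Pi_3 \cup \{\infty\}$.
  We also show that $N(n)$ can be of order exactly $n^\alpha$ if and only if $\alpha$ is $0$, $1$, or an upper semicomputable number that is at least $2$.
  All of these growth rates are attained by countable shifts of finite type.
\end{abstract}

\section{Introduction}

A shift of finite type (SFT) consists of those colorings of $\Z^d$ that avoid a given finite list of finite patterns.
Its size is measured by the complexity function $N(n)$, the number of patterns of shape $[0,n)^d$ that occur in it.
This article is about the following problem: if the complexity of an SFT grows polynomially, what can the degree be?

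In dimension one the degree is an integer.
In higher dimensions, growth rates tend to be described by computability theory.
Hochman and Meyerovitch~\cite{HoMe10} proved that the entropies of $\Z^d$-SFTs, $d \geq 2$, are the nonnegative upper semicomputable numbers.
Meyerovitch~\cite{Me11} treated growth of the form $\exp(n^\alpha)$ in terms of the arithmetical hierarchy of real numbers.
In the same paper he introduced the lower and upper \emph{polynomial growth types}, and gave examples of type $2 + \log M/\log p$ for integers $M$ and $p$.
The problem of which types occur is raised in \cite[Section~6.5]{Me11}.
It is observed there that the lower and upper types lie in the classes $\Sigma_2$ and $\Pi_3$, and the interval $(1,2)$ is singled out as calling for other methods.

We solve this problem in every dimension $d \geq 2$.
No growth type lies in $(1,2)$, and from $2$ onward the arithmetical restrictions are the only ones, even when the lower and upper types are prescribed together.
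We also control the complexity up to a constant factor.
In particular, $N(n)$ can be of order $n^\alpha$ with $\alpha \geq 2$ exactly when $\alpha$ is upper semicomputable, which is a polynomial counterpart of the theorem of Hochman and Meyerovitch.

The gap below $2$ is related to Nivat's conjecture.
In dimension two it can be assembled from known results: configurations of small enough complexity are periodic~\cite{EpKoMi03,CyKr15}, and a shift space consisting of periodic configurations needs only finitely many periods~\cite{GrHeVa18}.
Both results are specific to the plane.
We instead use the annihilators of Kari and Szabados~\cite{KaSz20} to show that in any dimension, a shift space of subquadratic complexity is a finite union of one-dimensional systems.

Realizing a given growth rate requires an SFT that simulates a computation, and the simulation contributes patterns of its own.
For the hierarchical simulation of~\cite{Me11} this overhead is polynomial, which is acceptable for large exponents.
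To reach every exponent, the overhead has to be essentially quadratic.
We achieve this with a technique from the theory of countable SFTs, where counter machines are simulated by a few bouncing signals~\cite{SaTo13}.
Our simulation is a variant of the one that T\"orm\"a~\cite{To18} used to study Cantor--Bendixson ranks, in which all counters are packed into a single distance.
What we add is a two-sided estimate of its complexity, and machines that make a prescribed number of choices at each geometric scale.
As a by-product, all our examples are countable.

\section{Preliminaries}

\subsection{Definitions}

Let $A$ be a finite alphabet.
The group $\Z^d$ acts on the set $A^{\Z^d}$ of \emph{configurations} by $(\sigma^v x)_u = x_{u+v}$.
A \emph{shift space} is a nonempty, closed and invariant subset of $A^{\Z^d}$.
It is an \emph{SFT} if it is the set of all configurations that avoid some finite list of finite patterns.
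The \emph{complexity} of a shift space $X$ is the nondecreasing function
\[
  N_X(n) = \left| \{ x|_{[0,n)^d} : x \in X \} \right|, \qquad n \geq 1.
\]
A subgroup $H \leq \Z^d$ \emph{fixes} $X$ if $\sigma^v x = x$ for all $v \in H$ and $x \in X$.
For positive functions we write $f \asymp g$ if $f/g$ is bounded away from $0$ and $\infty$.

A $\Z^2$-SFT can be turned into a $\Z^d$-SFT by making its configurations constant in the remaining $d-2$ directions.
This changes neither its complexity nor its cardinality, so all our constructions take place in dimension two.

A real sequence $(a_n)$ is \emph{upper semicomputable} if $a_n = \inf_t F(n,t)$ for a computable rational-valued function $F$.
Upper semicomputable numbers are defined in the same way.
A real number is in the class $\Sigma_2$ if it has the form $\sup_i \inf_j F(i,j)$, and in $\Pi_3$ if it has the form $\inf_i \sup_j \inf_k F(i,j,k)$, again with $F$ computable and rational-valued.
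Note that $\Sigma_2 \subset \Pi_3$.

\subsection{Previous work}

The complexity of an SFT is upper semicomputable.
Indeed, by compactness $N_X(n)$ is the infimum over $t$ of the number of patterns on $[0,n)^d$ that extend to $[-t,n+t)^d$ without creating a forbidden pattern.
The arithmetical restrictions on growth types come from this and the following fact.

\begin{lemma}[\cite{ZhWe01}; see also {\cite[Section~4]{Me11}}]
  \label{lem:ZW}
  A real number is in $\Sigma_2$ if and only if it is the lower limit of an upper semicomputable sequence.
  It is in $\Pi_3$ if and only if it is the upper limit of such a sequence.
\end{lemma}

We need two facts about dimension one.
By the Morse--Hedlund theorem~\cite{MoHe38}, a bi-infinite word with at most $m$ factors of length $m$ has a period of at most $m$.
Also, the complexity of a $\Z$-SFT either grows exponentially or is $\asymp n^k$ for some $k \in \N$.
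To see this, present the SFT by a finite graph in which every edge lies on a bi-infinite path.
If two simple cycles share a vertex, the growth is exponential.
Otherwise, $k+1$ is the largest number of cycles that one path can visit.

The ring $\mathcal{R} = \Z[\Z^d]$ of finite sums $f = \sum_v a_v \sigma^v$ with $a_v \in \Z$ acts on integer-valued configurations.
We say that $f$ \emph{annihilates} $x$ if $fx = 0$.

\begin{theorem}[{\cite[Section~3]{KaSz20}}]
  \label{thm:KS}
  Let $f = \sum_{v \in V} a_v \sigma^v \in \mathcal{R}$ with all $a_v \neq 0$, let $v_0 \in V$, and let $B \geq 1$ be an integer.
  Put $r = (B \sum_v |a_v|)!$.
  Every configuration over $\{-B, \ldots, B\}$ that is annihilated by $f$ is also annihilated by
  \[
    \prod_{v \in V \setminus \{v_0\}} \left( \sigma^{r(v - v_0)} - 1 \right).
  \]
\end{theorem}

The value of $r$ is the one given by the proof in~\cite{KaSz20}.
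We only use the fact that it does not depend on the configuration.

\section{Polynomial growth types}

\subsection{Definition and main results}

\begin{definition}[\cite{Me11}]
  The \emph{lower} and \emph{upper polynomial growth types} of a shift space $X$ are
  \[
    \lowP(X) = \liminf_{n \to \infty} \frac{\log N_X(n)}{\log n}
    \qquad \text{and} \qquad
    \upP(X) = \limsup_{n \to \infty} \frac{\log N_X(n)}{\log n}.
  \]
  If they agree, their common value is the \emph{polynomial growth type} of $X$.
\end{definition}

Our first result lists all values that this pair of invariants can take.
It is proved in Section~\ref{sec:types}.

\begin{theorem}
  \label{thm:types}
  Let $d \geq 2$ and $0 \leq \alpha \leq \beta \leq \infty$.
  The following are equivalent.
  \begin{enumerate}
  \item Some $\Z^d$-SFT $X$ has $\lowP(X) = \alpha$ and $\upP(X) = \beta$.
  \item Some countable $\Z^d$-SFT $X$ has $\lowP(X) = \alpha$ and $\upP(X) = \beta$.
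  \item Either $\alpha = \beta \in \{0,1\}$, or else $\alpha \geq 2$, $\alpha \in \Sigma_2 \cup \{\infty\}$ and $\beta \in \Pi_3 \cup \{\infty\}$.
  \end{enumerate}
\end{theorem}

The absence of types in $(1,2)$ follows from a structure theorem, proved in Section~\ref{sec:gap}, that holds for all shift spaces.
Call $X$ \emph{subquadratic} if $\liminf_n N_X(n)/n^2 = 0$.

\begin{theorem}
  \label{thm:gap}
  Let $d \geq 2$ and let $X$ be a subquadratic $\Z^d$-shift space.
  Then $X$ is a finite union of shift spaces, each of which is fixed by a subgroup of rank $d-1$.
  If $X$ is an SFT, then $N_X(n) \asymp 1$ or $N_X(n) \asymp n$.
\end{theorem}

For functions that do not oscillate wildly, we can prescribe the complexity up to a constant factor.
Call a positive function $f$ \emph{regular} if there are constants $C \geq 1$ and $0 < \varepsilon \leq \gamma$ such that
\begin{equation}
  \label{eq:regular}
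  C^{-1} (n/m)^{2+\varepsilon} \leq f(n)/f(m) \leq C (n/m)^{2+\gamma}
  \qquad \text{for all } 1 \leq m \leq n.
\end{equation}
For example, $n^\alpha \log^\kappa (n+1)$ is regular for all $\alpha > 2$ and all real $\kappa$.
The next result is proved in Section~\ref{sec:regular}.

\begin{theorem}
  \label{thm:regular}
  Let $d \geq 2$ and let $f$ be regular.
  There is a $\Z^d$-SFT $X$ with $N_X \asymp f$ if and only if $f \asymp f'$ for some upper semicomputable $f'$.
  In that case $X$ can be chosen countable.
\end{theorem}

\subsection{Consequences}

\begin{corollary}
  Let $d \geq 2$.
  The upper polynomial growth types of $\Z^d$-SFTs form the set $\{0,1,\infty\} \cup (\Pi_3 \cap [2,\infty))$.
  The lower polynomial growth types form the set $\{0,1,\infty\} \cup (\Sigma_2 \cap [2,\infty))$, and so do the polynomial growth types.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{thm:types} to the pairs $(2,\beta)$ and $(\alpha,\alpha)$, recalling that $\Sigma_2 \subset \Pi_3$.
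\end{proof}

\begin{example}
  \label{ex:small}
  A single constant configuration has complexity $1$.
  The binary $\Z^2$-configurations with constant columns and nondecreasing rows form a countable SFT of complexity $n+1$.
  Its product with itself has complexity $(n+1)^2$.
\end{example}

\begin{corollary}
  \label{cor:power}
  Let $d \geq 2$.
  There is a $\Z^d$-SFT $X$ with $N_X(n) \asymp n^\alpha$ if and only if $\alpha \in \{0,1\}$, or $\alpha \geq 2$ and $\alpha$ is upper semicomputable.
  In that case $X$ can be chosen countable.
\end{corollary}

\begin{proof}
  Suppose $N_X(n) \asymp n^\alpha$.
  By Theorem~\ref{thm:gap}, $\alpha \in \{0,1\}$ or $\alpha \geq 2$.
  Take a rational $c > 0$ with $N_X(n) \geq c n^\alpha$ for all $n$.
  Then $\alpha = \inf_{n \geq 2} \log(N_X(n)/c)/\log n$, which is upper semicomputable.

  Conversely, Example~\ref{ex:small} covers $\alpha \in \{0,1,2\}$.
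  If $\alpha > 2$ is upper semicomputable, then $n \mapsto n^\alpha$ is regular and upper semicomputable, and Theorem~\ref{thm:regular} applies.
\end{proof}

\section{Construction toolbox}
\label{sec:toolbox}

In this section we turn counter machines into SFTs whose complexity can be estimated by counting runs.
We then define the two families of machines to which this will be applied.

\subsection{Counter machines}

A \emph{counter machine} has a finite set of states, one of which is initial, finitely many counters with values in $\N$, and a finite set of \emph{transitions}.
A transition has a source state and a target state.
It tests some of the counters for zero, and it changes each counter by $-1$, $0$ or $1$.
It is \emph{enabled} if the tested counters are zero and the decremented counters are positive.
Distinct transitions may have identical data, in which case we call them \emph{parallel}.

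A \emph{run} is a finite or infinite sequence of consecutive enabled transitions that starts in the initial state with all counters zero.
A finite run is \emph{viable} if it is a prefix of an infinite run.
The machine is \emph{well-founded} if it has no left-infinite sequence of consecutive enabled transitions, whatever the states and counter values along the sequence.

We assign a different prime $p_i$ to each counter $i$, and write $\Theta = \prod_i p_i$.
The \emph{size} of a tuple $(c_i)$ of counter values is $\prod_i p_i^{c_i}$.
A run of length $\ell$ thus passes through sizes $1 = m_0, m_1, \ldots, m_\ell$.
We call $m_\ell$ its \emph{final size} and $m_0 + \cdots + m_\ell$ its \emph{total size}.
Let $R(n)$ be the number of viable runs of final size at most $n$.

\begin{lemma}[Simulation]
  \label{lem:simulation}
  For every well-founded counter machine that has an infinite run, there are a $\Z^2$-SFT $X$ and a constant $C$ with the following properties.
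  \begin{enumerate}
  \item \label{it:countable}
    If the machine has countably many infinite runs, then $X$ is countable.
  \item \label{it:upper}
    $N_X(n) \leq C n^2 R(Cn)$ for all $n \geq 1$.
  \item \label{it:lower}
    If there are $S$ distinct viable runs of a common length, each of total size at most $n$, then $N_X(2n) \geq n^2 S$.
  \end{enumerate}
\end{lemma}

The proof occupies the next three subsections.

\subsection{The SFT $X$}

For a transition $\tau$, let $a_\tau$ be the product of the primes of the counters it increments, and $b_\tau$ that of the counters it decrements.
Thus $\tau$ multiplies the size by $a_\tau/b_\tau$.
Put
\[
  u_\tau = a_\tau + b_\tau, \qquad v_\tau = a_\tau - b_\tau, \qquad U = \max_\tau u_\tau.
\]
Every integer $m \geq 1$ determines counter values, namely the exponents of the primes $p_i$ in $m$.
Whether $\tau$ is enabled at these values depends only on $m \bmod \Theta$, so we may speak of $\tau$ being enabled at a residue class.

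The SFT has four layers.
The \emph{residue layer} has alphabet $\Z/\Theta\Z$, is constant on columns, and increases by one from each cell to its right neighbor.
The other three layers carry one particle each: the \emph{wall}, the \emph{head} and the \emph{edge}.
As is usual for countable SFTs (see e.g.\ \cite{To18,To24}), a particle is the border between two differently colored regions.
That is, a row of a particle layer has the form ${}^\infty {\triangleleft} \, z \, {\triangleright}^\infty$ for a \emph{label} $z$, or is constantly $\triangleleft$, or is constantly $\triangleright$.
This is enforced by the words of length two.
The \emph{position} of the particle in the row is, respectively, the column of $z$, $+\infty$ or $-\infty$.
We denote the positions of the wall, head and edge by $w$, $h$ and $e$.

The wall has only one label.
The label of the edge is a transition $\tau$ or the symbol $\bot$.
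The label of the head is $(\tau,+)$, $(\tau,-)$ or $\bot$.
Time runs upward, and we impose the following rules.
\begin{enumerate}
\item \label{r:order}
  In every row $w \leq h \leq e$.
  The wall can only occupy cells of residue $0$.
\item \label{r:idle}
  If the head or the edge has label $\bot$, then both do, and $w = h = e$.
  Such a row is \emph{idle}.
  In other rows the wall and the edge do not share a cell.
\item \label{r:infinite}
  The position of the wall does not change from a row to the next, and neither does any infinite position.
\item \label{r:birth}
  An idle row is followed by an idle row or by a \emph{birth}.
  The latter is a row with $h = e = w+1$ and labels $(\tau,-)$ and $\tau$, where $\tau$ leaves the initial state and is enabled at residue $1$.
\item \label{r:move}
  After a row that is not idle, the particles move as follows.
  An edge labeled $\tau$ moves to $e + v_\tau$.
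  A head labeled $(\tau,+)$ moves to $h + u_\tau$.
  A head labeled $(\tau,-)$ moves to $h - u_\tau$ if $h - u_\tau > w$.
  Otherwise it moves to $2w - h + u_\tau$ and its sign becomes $+$; this is a \emph{reflection}.

  If the head and the edge arrive at the same cell, we have a \emph{meeting}.
  They must then carry the same transition $\tau$.
  Their new labels are $(\tau',-)$ and $\tau'$, where $\tau'$ is any transition that leaves the target of $\tau$ and is enabled at the residue of the cell.
  Labels do not change in any other way.
\end{enumerate}

These rules are local.
The inequalities of rule~\ref{r:order} can be checked cell by cell.
No particle moves by more than $U$ columns per row, so infinite positions are preserved by the following constraint: if a particle layer has the same symbol $\triangleleft$ or $\triangleright$ at all cells within horizontal distance $U$ of $(i,j)$, then it has that symbol at $(i,j+1)$.
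Everything else concerns a bounded neighborhood of a particle.
Hence the rules define an SFT $X$.

\begin{figure}[htp]
  \centering
  \begin{tikzpicture}[scale=0.8]
    \fill[black!12] (0,-0.4) -- (1,0) -- (2,1) -- (6,3) -- (4,5) -- (0,5) -- cycle;
    \draw[very thick] (0,-1.4) -- (0,5);
    \draw[thick] (0,-0.4) -- (1,0) -- (2,1) -- (6,3) -- (4,5);
    \draw[dashed] (1,0) -- (0,0.333) -- (2,1) -- (0,1.5) -- (6,3) -- (0,4.2) -- (4,5);
    \foreach \x/\y in {1/0,2/1,6/3,4/5}{
      \fill (\x,\y) circle (0.07);
    }
    \node[below right] at (1,0) {$1$};
    \node[below right] at (2,1) {$2$};
    \node[right] at (6,3) {$6$};
    \node[right] at (4.1,5.1) {$4$};
    \node[left] at (0,2.5) {wall};
    \node[right] at (0,-1) {idle rows};
    \node[below right] at (4,2) {edge};
  \end{tikzpicture}
  \caption{A schematic picture of three steps, which multiply the size by $2$, $3$ and $2/3$. The head is drawn with a dashed line.}
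  \label{fig:steps}
\end{figure}

\subsection{The configurations of $X$}

Suppose that $w = 0$ and that a birth or meeting takes place in column $m \geq 1$, with new transition $\tau$.
We drop the subscript $\tau$.
Since $\tau$ is enabled, $b$ divides $m$.
After $t$ rows, and until the next meeting, we have $e = m + vt$ and $h = |m - ut|$.
Since
\[
  e - (m - ut) = 2at \qquad \text{and} \qquad e + (m - ut) = 2(m - bt),
\]
we have $h < e$ for $0 < t < m/b$.
The next meeting occurs at $t = m/b$, in column $ma/b$.
We call the rows $0 \leq t < m/b$ a \emph{step}.
It executes $\tau$ on the counter values encoded by $m$, and throughout it $e$ lies between $m$ and $ma/b$.
See Figure~\ref{fig:steps}.

Consequently, every infinite run gives a configuration of $X$, unique up to translation, that consists of idle rows followed by one step for each transition.
We call it the \emph{diagram} of the run.

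We claim that a configuration in which $w$, $h$ and $e$ are finite is either idle in all rows or a diagram.
We first show that every non-idle row has a birth or meeting in it or below it.
If not, then all rows below it are non-idle, and in them the head and the edge carry fixed transitions $\tau$ and $\tau'$.
Let $z = \pm(h-w)$, with the sign given by the label of the head.
In the absence of meetings, $z$ increases by $u_\tau$ from each row to the next, also at a reflection.
So the nonnegative numbers $e - w + z$ and $e - w - z$ change by $v_{\tau'} + u_\tau$ and $v_{\tau'} - u_\tau$ per row.
If $\tau = \tau'$, the first difference is $2 a_\tau > 0$, which is impossible on a left-infinite sequence of rows.
If $\tau \neq \tau'$, there is no meeting in any row.
Then both numbers form nonnegative bi-infinite arithmetic progressions, so both differences vanish, contradicting $u_\tau > 0$.

Thus the non-idle rows are partitioned into steps.
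These execute consecutive enabled transitions, so by well-foundedness there is a lowest step.
It begins with a birth, and all rows below it are idle.
This proves the claim.

In all remaining configurations some position is infinite, so $w = -\infty$ or $e = +\infty$.
Observe that
\begin{equation}
  \label{eq:alternate}
  \text{meetings and reflections alternate.}
\end{equation}
Indeed, after a meeting $e - h$ increases until there is a reflection, and after a reflection the sign of the head is $+$ until there is a meeting.
If $w = -\infty$ there are no reflections, and if $e = +\infty$ there are no meetings.
In either case there is at most one such event, and the configuration is determined by finitely many integers.
This proves item~\ref{it:countable} of Lemma~\ref{lem:simulation}.

\subsection{The complexity of $X$}

For item~\ref{it:upper}, consider the pattern that a configuration shows in the window $[0,n)^2$.
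We may ignore the residue layer, which contributes a factor of at most $\Theta$.
Let $w$, $h$ and $e$ be the positions in row $0$.
Events are counted only if they happen during the $n$ rows of the window, in any column.
In that time a particle moves by less than $Un$.
A particle that takes part in no event moves along a line with a fixed label, so its layer shows one of $O(n)$ patterns.

\emph{Case 1: $w < -4Un$.}
The wall stays to the left of the window.
If row $0$ is idle, so do all particles, so assume it is not.
If there is a reflection, the head stays to the left of column $-2Un$.
The edge then either meets the head, and so stays to the left of the window, or moves along a line.
This gives $O(n)$ patterns.

If there is no reflection, there is at most one meeting by~\eqref{eq:alternate}.
With no meeting we have two lines, hence $O(n^2)$ patterns.
With one meeting, both trajectories are determined by the cell of the meeting and the labels before and after it.
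Unless this cell is within distance $Un$ of the window, both particles stay on one side of the window.
This again gives $O(n^2)$ patterns.

\emph{Case 2: $e > 4Un$.}
The edge stays to the right of the window, and as before we may assume that row $0$ is not idle.
If there is a meeting, the head also stays to the right, and the wall gives $O(n)$ patterns.
Otherwise there is at most one reflection.
With no reflection we have two lines.
With one, both trajectories are determined by $w$, the row of the reflection, and the label and distance $h - w \leq U$ of the head just before it.
Either way there are $O(n^2)$ patterns.

\emph{Case 3: $-4Un \leq w \leq e \leq 4Un$.}
If the top row of the window is idle, then so are all its rows, and there are $O(n)$ patterns.
Otherwise the configuration is a diagram, and the top row belongs to a step that takes some size $m$ to a size $m'$.
In that row the distance from the wall to the edge is at most $9Un$.
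This distance lies between $m$ and $m'$, which differ by a factor of at most $U$.
Hence $m, m' \leq 9U^2 n$.
The pattern is determined by $w$, by the index $t < m$ of the top row within its step, and by the run up to and including that step.
This run is viable and has final size $m'$.
So there are $O(n^2) \cdot R(9U^2 n)$ patterns.

The empty run is viable, so $R \geq 1$ and item~\ref{it:upper} follows.

For item~\ref{it:lower}, extend each of the $S$ runs to an infinite run, and place its diagram so that the wall is in column $0$ and the birth is in row $0$.
A step that starts from size $m$ lasts at most $m$ rows.
Hence the transitions of the given finite run can be read from the square $[0,n] \times [-1,n-1]$.
This square is contained in $n^2$ windows of side $2n$.
The pattern in any one of them reveals the location of the birth, and so determines both the window and the finite run.
Thus $N_X(2n) \geq n^2 S$, and Lemma~\ref{lem:simulation} is proved.

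\subsection{Two families of machines}

Our machines first choose a scale and a length, then make a burst of free choices of that length, and finally spend the rest of time checking that the burst was not too long for the scale.
The free choices are between parallel transitions.
They are visible in the diagram, but need not be stored in the counters.

For the final check we use the universality of counter machines~\cite[Chapters~11 and~14]{Mi67}.
There is a constant $r_0$ with the following property.
For every $D \subseteq \N^2$ with computably enumerable complement, there is a deterministic machine with two input counters and $r_0$ work counters that runs forever on input $(s,k)$ if and only if $(s,k) \in D$.
We call it the \emph{checker} of $D$.

All our machines have the same counters: $\ctr{S}$, $\ctr{K}$, $\ctr{L}$, $\ctr{I}$, $\ctr{J}$, the $r_0$ work counters, and a \emph{clock} that is never decremented.
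We fix their primes once and for all, so that the prime $\lambda$ of the clock is at least twice the product of the others.
A transition \emph{ticks} if it increments the clock.
Such a transition at least doubles the size.
We write
\[
  \mu = \lambda p_{\ctr{S}} \qquad \text{and} \qquad \nu = \lambda^2 p_{\ctr{L}}.
\]
These constants and $\Theta$ do not depend on $D$.

\begin{example}[Short bursts]
  \label{ex:short}
  Let $B \geq 2$ be an integer.
  The machine $M_1(D,B)$ starts in the state \st{wait} and behaves as follows.
  \begin{itemize}
  \item In \st{wait}, it either increments $\ctr{S}$ and stays, or moves to \st{load}.
  \item In \st{load}, it either increments $\ctr{K}$ and stays, or moves to \st{burst}.
  \item In \st{burst}, if $\ctr{K} > 0$, it decrements $\ctr{K}$, increments $\ctr{L}$ and stays.
    There are $B$ parallel transitions of this kind.
    If $\ctr{K} = 0$, it moves to the initial state of the checker of $D$, whose inputs are $\ctr{S}$ and $\ctr{L}$.
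  \end{itemize}
  All transitions tick, including those of the checker.
\end{example}

\begin{example}[Long bursts]
  \label{ex:long}
  The machine $M_2(D)$ differs from $M_1(D,B)$ in two ways.
  First, the loop at \st{load} increments both $\ctr{K}$ and $\ctr{I}$.
  Second, the $B$ loops at \st{burst} are replaced by the following cycle.
  \begin{itemize}
  \item In \st{burst}, if $\ctr{K} > 0$, the machine decrements $\ctr{K}$, increments $\ctr{L}$ and moves to \st{out}.
  \item In \st{out}, if $\ctr{I} > 0$, it decrements $\ctr{I}$, increments $\ctr{J}$ and stays.
    There are two parallel transitions of this kind.
    If $\ctr{I} = 0$, it moves to \st{back}.
  \item In \st{back}, if $\ctr{J} > 0$, it decrements $\ctr{J}$, increments $\ctr{I}$ and stays.
    If $\ctr{J} = 0$, it moves to \st{burst}.
  \end{itemize}
  The loops at \st{out} and \st{back} do not tick.
  All other transitions do.
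\end{example}

A run of either machine has \emph{parameters} $(s,k)$ if it first enters \st{burst} with $\ctr{S} = s$ and $\ctr{K} = k$.
From there it can continue in exactly $B^k$ ways in $M_1(D,B)$, and in $2^{k^2}$ ways in $M_2(D)$.
All these continuations enter the checker at the same time, with input $(s,k)$.
Hence a finite run with parameters $(s,k)$ is viable if and only if $(s,k) \in D$.

\begin{lemma}
  \label{lem:machines}
  The machines $M_1(D,B)$ and $M_2(D)$ are well-founded, and their sets of infinite runs are nonempty and countable.
\end{lemma}

\begin{proof}
  The clock never decreases, so a left-infinite sequence of transitions contains only finitely many ticks.
  Far enough to the left, it therefore consists only of loops at \st{out} or only of loops at \st{back}.
  This is impossible, since the former all increment $\ctr{J}$ and the latter all increment $\ctr{I}$.

  Staying in \st{wait} forever is an infinite run.
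  Any other infinite run either stays in \st{load} forever or enters the deterministic checker, and so is determined by a finite amount of data.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}
\label{sec:gap}

In this section alphabets are finite subsets of $\Z$.
For a shift space $X$, let $\Ann(X)$ be the ideal of those $f \in \mathcal{R}$ that annihilate all its configurations.
If $X$ is subquadratic and $f_1, \ldots, f_l \in \mathcal{R}$, then the shift space $f_1 X \cup \cdots \cup f_l X$ is subquadratic too, since its complexity is at most $l N_X(n+c)$ for a constant $c$.

For a subgroup $H \leq \Z^d$, let $\ideal(H)$ be the ideal generated by the elements $\sigma^v - 1$ with $v \in H$.
It annihilates exactly the configurations that are fixed by $H$.

\subsection{The annihilator of a subquadratic shift space}

\begin{lemma}
  \label{lem:product}
  If $X$ is subquadratic, then $\Ann(X)$ contains a product $\ideal(H_1) \cdots \ideal(H_k)$, where $k \geq 1$ and each $H_i$ has rank $d-1$.
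\end{lemma}

\begin{proof}
  Suppose not.
  Since $\mathcal{R}$ is Noetherian, we can choose a counterexample $X$ whose annihilator $I$ is maximal among those of all counterexamples.
  Clearly $I \neq \mathcal{R}$.

  We claim that $I$ is prime.
  Suppose that $fg \in I$ with $f, g \notin I$.
  The annihilator of $fX$ contains $I$ and $g$, so by maximality it contains a product $Q$ of the required form.
  Let $q_1, \ldots, q_l$ generate $Q$.
  The annihilator of $q_1 X \cup \cdots \cup q_l X$ contains $I$ and $f$, so it also contains such a product $Q'$.
  Then $Q'Q \subseteq I$, a contradiction.

  Consider the subgroup $H = \{ v \in \Z^d : \sigma^v - 1 \in I \}$.
  As $\ideal(H) \subseteq I$, its rank is at most $d-2$.
  Hence some two standard basis vectors generate a subgroup $E$ with $E \cap H = \{0\}$.
  Take $n$ with $N_X(n) < n^2$, and let $W = E \cap [0,n)^d$.
  The restrictions $x|_W$ for $x \in X$ are fewer than $n^2$ vectors in the $n^2$-dimensional space $\Q^W$.
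  Some nonzero integer vector $(a_v)_{v \in W}$ is orthogonal to all of them, and since $X$ is shift-invariant, $\sum_v a_v \sigma^v \in I$.

  By Theorem~\ref{thm:KS}, $I$ contains a product of elements $\sigma^v - 1$ with $v \in E \setminus \{0\}$.
  Being prime, it contains one of them.
  This contradicts $E \cap H = \{0\}$.
\end{proof}

\subsection{Separating the directions}

We prove the first claim of Theorem~\ref{thm:gap} by induction on the number $k$ of factors in Lemma~\ref{lem:product}.
For $k = 1$ there is nothing to prove, so let $k \geq 2$.

If $y$ is a bounded configuration and $(\sigma^v - 1)^2 y = 0$, then $(\sigma^v - 1) y = 0$, because a bounded arithmetic progression is constant.
It follows that for all subgroups $H$ and $H'$,
\begin{equation}
  \label{eq:merge}
  \ideal(H) \ideal(H') y = 0 \quad \text{implies} \quad \ideal(H \cap H') y = 0.
\end{equation}
If $H_1 \cap H_2$ has rank $d-1$, this merges two of the factors, and we are done by induction.

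Otherwise $H_1$ and $H_2$ span different hyperplanes.
Choose $u_1 \in H_2$ outside the span of $H_1$, and $u_2 \in H_1$ outside the span of $H_2$.
For $i \in \{1,2\}$, let $F_i$ be a set of coset representatives of the finite-index subgroup $H_i + \Z u_i$.
Let $G_i$ be a finite generating set of the ideal $\prod_{j \neq i} \ideal(H_j)$.
For $x \in X$ and $q \in G_i$, the configuration $qx$ is fixed by $H_i$.
All these configurations are therefore recorded by the bi-infinite word $\eta_i(x)$ with letters
\[
  \eta_i(x)_t = \bigl( (qx)_{v + t u_i} \bigr)_{q \in G_i, \, v \in F_i}, \qquad t \in \Z.
\]

Translating $x$ by $u_1$ shifts $\eta_1(x)$ by one letter, and leaves $\eta_2(x)$ unchanged since $u_1 \in H_2$.
The symmetric statement holds for $u_2$.
Hence any factor of $\eta_1(x)$ and any factor of $\eta_2(x)$ can be brought to the origin simultaneously.
The factors of length $m$ at the origin are determined by a fixed cube of side $Cm$, for an integer $C$ that depends on neither $x$ nor $m$.
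So the product of the numbers of length-$m$ factors of the two words is at most $N_X(Cm)$.

Since $X$ is subquadratic and $N_X$ is nondecreasing, we can fix $m$ with $N_X(Cm) \leq m^2$.
For each $x \in X$, one of the words $\eta_i(x)$ then has at most $m$ factors of length $m$.
By the Morse--Hedlund theorem it has period $m!$.
For this $i$, every $qx$ with $q \in G_i$ is fixed by the finite-index subgroup $\Gamma_i = H_i + \Z \, m! \, u_i$.

Thus $X = X_1 \cup X_2$, where $X_i$ consists of the configurations of $X$ that are annihilated by $\ideal(\Gamma_i) \prod_{j \neq i} \ideal(H_j)$.
Each $X_i$ is empty or a subquadratic shift space.
By~\eqref{eq:merge}, $X_1$ is annihilated by
\[
  \ideal(\Gamma_1 \cap H_2) \, \ideal(H_3) \cdots \ideal(H_k).
\]
This product has $k-1$ factors, and $\Gamma_1 \cap H_2$ has rank $d-1$.
The same reasoning applies to $X_2$, which completes the induction.

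\subsection{The case of an SFT}

Let $X$ be a subquadratic SFT.
We have shown that it is a finite union of nonempty sets of the form
\[
  Y = \{ x \in X : \sigma^v x = x \text{ for all } v \in H \},
\]
where $H$ has rank $d-1$.
Shrinking $H$ only enlarges $Y$, so we may assume that an automorphism of $\Z^d$ maps $H$ onto $(c\Z)^{d-1} \times \{0\}$ for some $c \geq 1$.

A change of coordinates alters the complexity at most by a constant factor in the argument.
In the new coordinates, recording the slices $[0,c)^{d-1} \times \{t\}$ identifies $Y$ with a $\Z$-SFT that has the same complexity for $n \geq c$.
This $\Z$-SFT is subquadratic, so its complexity is $\asymp 1$ or $\asymp n$.
The same then holds for $Y$, and for the finite union $X$.
Theorem~\ref{thm:gap} is proved.

\section{Proof of Theorem~\ref{thm:regular}}
\label{sec:regular}

The condition is necessary, since we can take $f' = N_X$.
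For the converse, note that regularity is preserved by $\asymp$, so we may assume that $f$ itself is upper semicomputable.
Put $g(n) = f(n)/n^2$.
By~\eqref{eq:regular},
\begin{equation}
  \label{eq:g}
  C^{-1} (n/m)^{\varepsilon} \leq g(n)/g(m) \leq C (n/m)^{\gamma}
  \qquad \text{for all } 1 \leq m \leq n.
\end{equation}

\subsection{The machine}

In the machines of Example~\ref{ex:short}, a run with parameters $(s,k)$ enters the checker with size
\[
  Z(s,k) = \lambda^3 \mu^s \nu^k.
\]
Fix an integer $B \geq 2 \nu^\gamma$, and let
\[
  D = \{ (s,k) \in \N^2 : B^k \leq g(Z(s,k)) \}.
\]
The complement of $D$ is computably enumerable because $g$ is upper semicomputable.
By Lemma~\ref{lem:machines}, Lemma~\ref{lem:simulation} applies to $M_1(D,B)$ and gives a countable SFT $X$.
We show that $N_X \asymp f$.

\subsection{The upper bound}

By Lemma~\ref{lem:simulation} and~\eqref{eq:g}, it suffices to prove $R(n) = O(g(n))$.
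We sort the viable runs of final size at most $n$ by their last state.

Every transition at least doubles the size, so $O(\log^2 n)$ of these runs end in \st{wait} or \st{load}.
This is $O(g(n))$ by~\eqref{eq:g}.

Let $R'(n)$ be the number of those that end in \st{burst}.
Consider such a run with parameters $(s,k)$ that has taken $i$ loops at \st{burst} and has $j = k - i$ left.
Its final size is
\[
  m = \lambda^2 \mu^s \nu^i (\lambda p_{\ctr{K}})^j,
\]
and $m \leq Z(s,k) \leq \lambda \nu^j m$.
Let $t \geq 0$ be the integer with $2^{-t-1} n < m \leq 2^{-t} n$.
Viability and~\eqref{eq:g} give
\[
  B^{i+j} \leq g(Z(s,k)) \leq C \lambda^\gamma \nu^{\gamma j} g(m) \leq C^2 \lambda^\gamma \nu^{\gamma j} 2^{-\varepsilon t} g(n).
\]
By the choice of $B$, it follows that
\begin{equation}
  \label{eq:Bi}
  B^i \leq C^2 \lambda^\gamma \, 2^{-j} \, 2^{-\varepsilon t} g(n).
\end{equation}
Since $\mu \geq 2$, the triple $(t,j,i)$ determines $s$, so it accounts for at most $B^i$ runs.
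For fixed $t$ and $j$, the sum of $B^i$ over the values of $i$ allowed by~\eqref{eq:Bi} is at most twice the right-hand side of~\eqref{eq:Bi}.
Summing over $t$ and $j$ gives $R'(n) = O(g(n))$.

A run that ends in the checker is determined by its longest prefix that ends in \st{burst} and by the number $t \geq 1$ of further transitions.
The prefix has final size at most $2^{-t} n$.
So the number of such runs is at most
\[
  \sum_{t \geq 1} R'(\lfloor 2^{-t} n \rfloor) = O \Bigl( \sum_{t \geq 1} 2^{-\varepsilon t} g(n) \Bigr) = O(g(n)).
\]

\subsection{The lower bound}

Let $n$ be large, put $c = C^{-1} (2\mu)^{-\gamma}$, and let $k$ be the largest integer with $B^k \leq c g(n)$.
Then $k \to \infty$ as $n \to \infty$.
We have $\nu^{\gamma k} \leq 2^{-k} B^k = O(2^{-k} n^\gamma)$, so $\nu^k = o(n)$ and $Z(0,k) \leq n/2$.

Let $s$ be the largest integer with $Z(s,k) \leq n/2$.
Then $Z(s,k) > n/(2\mu)$, and~\eqref{eq:g} gives $g(Z(s,k)) \geq c g(n) \geq B^k$.
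Thus $(s,k) \in D$.

Consider the $B^k$ runs with parameters $(s,k)$ that end on entering the checker.
They are viable and have a common length.
The size at least doubles at each transition, so their total size is at most $2 Z(s,k) \leq n$.
By Lemma~\ref{lem:simulation},
\[
  N_X(2n) \geq n^2 B^k \geq \frac{c}{B} f(n).
\]
As $N_X$ is nondecreasing and $f$ is regular, $N_X/f$ is bounded away from zero.
Theorem~\ref{thm:regular} is proved.

\section{Proof of Theorem~\ref{thm:types}}
\label{sec:types}

Condition 2 trivially implies condition 1.
Suppose that condition 1 holds.
If $\alpha < 2$, then $X$ is subquadratic, and Theorem~\ref{thm:gap} gives $\alpha = \beta \in \{0,1\}$.
In any case, the sequence $\log N_X(n)/\log n$ is upper semicomputable, so $\alpha \in \Sigma_2 \cup \{\infty\}$ and $\beta \in \Pi_3 \cup \{\infty\}$ by Lemma~\ref{lem:ZW}.
Hence condition 3 holds.

It remains to derive condition 2 from condition 3.
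By Example~\ref{ex:small}, we may assume that $\alpha \geq 2$.

\subsection{Encoding the two types in one function}

We first construct a nondecreasing upper semicomputable function $\varphi$ on $\N$ such that $0 \leq \varphi(s) \leq s^{3/2}$ and
\begin{equation}
  \label{eq:phi}
  \liminf_{s \to \infty} \frac{\varphi(s)}{s} = \alpha - 2,
  \qquad
  \limsup_{s \to \infty} \frac{\varphi(s)}{s} = \beta - 2.
\end{equation}

There are upper semicomputable sequences with $\sup_i \alpha_i = \alpha - 2$ and $\limsup_i \beta_i = \beta - 2$.
For finite values this follows from the definition of $\Sigma_2$ and from Lemma~\ref{lem:ZW}.
For an infinite value we take the sequence $0, 1, 2, \ldots$.
Replace $\alpha_i$ by $\min(i, \max(0, \alpha_0, \ldots, \alpha_i))$, and $\beta_i$ by $\min(i, \max(0, \beta_i))$.
Now $\alpha_i, \beta_i \in [0,i]$, the sequence $(\alpha_i)$ is nondecreasing with limit $\alpha - 2$, and the upper limit of $(\beta_i)$ is unchanged.

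Let $s_i = 2^{i^2}$, and define
\[
  \varphi(s) = \max \bigl( \{ s \, \alpha_{\lfloor \sqrt{s} \rfloor} \} \cup \{ s_i \beta_i : s_i \leq s \} \bigr).
\]
This function is nondecreasing and upper semicomputable, and $\varphi(s) \leq s^{3/2}$ because $i \leq \sqrt{s_i}$.

The first term shows that $\liminf_s \varphi(s)/s \geq \alpha - 2$.
At $s = s_{i+1} - 1$ the other terms are at most $i s_i = o(s)$, so equality holds.
The values at $s = s_i$ show that $\limsup_s \varphi(s)/s \geq \beta - 2$.
For the reverse inequality, suppose that $\beta$ is finite and let $\delta > 0$.
All but finitely many $\beta_i$ are at most $\beta - 2 + \delta$, and $\alpha \leq \beta$, so $\varphi(s) \leq (\beta - 2 + \delta) s + O(1)$.
This proves~\eqref{eq:phi}.

\subsection{The machine}

Let
\[
  D = \{ (s,k) \in \N^2 : 2^{k^2} \leq \mu^{\varphi(s)} \}.
\]
Its complement is computably enumerable.
Let $X$ be the countable SFT that Lemmas~\ref{lem:simulation} and~\ref{lem:machines} give for the machine $M_2(D)$ of Example~\ref{ex:long}.

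A run with parameters $(s,k)$ enters the checker after $s + 4k + 3$ ticks and $2k^2$ other transitions.
Until then, every counter other than $\ctr{S}$ and the clock is at most $k$.
Hence its total size on entering the checker is at most
\begin{equation}
  \label{eq:total}
  (s + 2k^2 + 4k + 4) \, \mu^s \, \Theta^{4k+3}.
\end{equation}
On the other hand, its size is at least $\mu^s$ at all times after it leaves \st{wait}.
Indeed, before the checker both $\ctr{S}$ and the clock are at least $s$, and inside the checker the size only grows.

\subsection{The upper bound}

A run of final size at most $n$ has ticked at most $\log_2 n$ times.
So $O(\log^2 n)$ such runs have not entered \st{burst}.
Any other viable run of final size at most $n$ has parameters $(s,k) \in D$ with $s \leq \log_\mu n$ and $k \leq \log_2 n$, and has length $O(\log^2 n)$.
For given parameters and length there are at most $2^{k^2} \leq \mu^{\varphi(s)}$ runs.
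Since $\varphi$ is nondecreasing,
\[
  R(n) = O \bigl( \mu^{\varphi(\lfloor \log_\mu n \rfloor)} \log^4 n \bigr).
\]

Let $C$ be the constant of Lemma~\ref{lem:simulation}, and put $s = \lfloor \log_\mu (Cn) \rfloor$.
Then $s \sim \log_\mu n$, and
\[
  \frac{\log N_X(n)}{\log n} \leq (1 + o(1)) \Bigl( 2 + \frac{\varphi(s)}{s} \Bigr).
\]
As $n$ grows, $s$ runs through all large integers.
By~\eqref{eq:phi}, $\lowP(X) \leq \alpha$ and $\upP(X) \leq \beta$.

\subsection{The lower bound}

Given $s$, let $k$ be the largest integer with $(s,k) \in D$.
Since $\varphi(s) \leq s^{3/2}$, we have $k = O(s^{3/4})$.
By maximality of $k$,
\[
  2^{k^2} > 2^{-2k-1} \mu^{\varphi(s)} = \mu^{\varphi(s) - o(s)}.
\]
For large $s$, the quantity~\eqref{eq:total} is at most $n_s = \lceil \mu^{s + s^{4/5}} \rceil$.
We apply Lemma~\ref{lem:simulation} to the $2^{k^2}$ runs with parameters $(s,k)$ that end on entering the checker, and obtain
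\[
  N_X(2 n_s) \geq n_s^2 \, 2^{k^2} \geq \mu^{2s + \varphi(s) - o(s)}.
\]

The sequence $(n_s)$ is strictly increasing.
For $2 n_s \leq n < 2 n_{s+1}$ we have $\log_\mu n \sim s$, and therefore
\[
  \frac{\log N_X(n)}{\log n} \geq (1 - o(1)) \Bigl( 2 + \frac{\varphi(s)}{s} \Bigr).
\]
These intervals are nonempty and cover all large $n$.
By~\eqref{eq:phi}, $\lowP(X) \geq \alpha$ and $\upP(X) \geq \beta$.
Theorem~\ref{thm:types} is proved.

\section{Open problems}

Theorem~\ref{thm:regular} leaves out functions such as $n^2 \log \log n$, as well as functions that grow slowly over long ranges of scales.

\begin{question}
  Which polynomially bounded functions are, up to $\asymp$, complexity functions of $\Z^d$-SFTs?
\end{question}

The SFTs constructed here contain periodic configurations, and most of their patterns are found near a single birth.
Recurrence assumptions would call for a different construction, and may impose further restrictions.

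\begin{question}
  Which pairs of growth types occur for minimal $\Z^d$-SFTs?
  For which $\alpha$ is there a minimal $\Z^2$-SFT of complexity $\asymp n^\alpha$?
\end{question}

\end{document}
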